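\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}\renewcommand{\O}{\mathcal{O}}\renewcommand{\S}{\mathfrak{S}}
\newcommand{\K}{\mathcal{K}}\renewcommand{\L}{\mathcal{L}}\newcommand{\W}{\mathfrak{W}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Derived Equivalences of Hilbert Schemes of Points on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ploog showed that derived equivalent surfaces have derived equivalent Hilbert schemes of points, and Beckmann proved the converse for K3 surfaces. We prove the converse, for any number of points, for every smooth complex projective surface of nonnegative Kodaira dimension. We also prove it when the anticanonical class is big, or is nef of Iitaka dimension one.
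\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $S$ and $T$ be smooth complex projective surfaces, with Hilbert schemes of $n$ points $S^{[n]}$ and $T^{[n]}$. Using the derived McKay correspondence, Ploog \cite[Proposition 8]{Pl} showed that an equivalence $D^b(S)\simeq D^b(T)$ gives rise to an equivalence
\[
D^b(S^{[n]})\simeq D^b(T^{[n]}).
\]
This is one of the basic sources of derived equivalences in higher dimension. The Hilbert schemes obtained in this way need not even be birational \cite{MMY}, \cite{Ok}. We study whether the construction loses information.

\begin{question}\label{q}
If $S^{[n]}$ and $T^{[n]}$ are derived equivalent for some $n\ge2$, must $S$ and $T$ be derived equivalent?
\end{question}

The corresponding question for isomorphisms is now understood. Belmans, Oberdieck, and Rennemo \cite{BOR} studied it for weak Fano surfaces and surfaces of general type, as an analogue of the Bondal--Orlov reconstruction theorem. Recently Sarkar \cite{Sa} proved that the variety $S^{[n]}$ determines $S$ unless $S$ is a K3 surface. For K3 surfaces, Beckmann \cite{Be} answered Question \ref{q} affirmatively, building on Taelman's work \cite{Ta} on hyperk\"ahler varieties. We know of no earlier treatment of Question \ref{q} for other surfaces. We answer it for all surfaces that are not birationally ruled:

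\begin{theorem}\label{main}
Suppose that $\kappa(S)\ge0$, and let $n\ge2$. Then $S^{[n]}$ and $T^{[n]}$ are derived equivalent if and only if $S$ and $T$ are. If $S$ is not a K3 surface, an abelian surface, or a minimal surface of Kodaira dimension one, this happens only when $S\cong T$.
\end{theorem}

The same arguments apply to many ruled surfaces, including del Pezzo surfaces, toric surfaces, and relatively minimal rational elliptic surfaces:

\begin{theorem}\label{anti}
Suppose that $-K_S$ is big, or is nef of Iitaka dimension one, and let $n\ge2$. Then $S^{[n]}$ and $T^{[n]}$ are derived equivalent if and only if $S$ and $T$ are.
\end{theorem}

We do not settle Question \ref{q} for the remaining ruled surfaces; see Section \ref{open}.

An equivalence of Hilbert schemes need not respect the Hilbert--Chow morphism, so the surface has to be found by other means. For nonminimal surfaces we obtain a $K$-equivalence and use a fixed divisor to lower $n$ by one. For elliptic surfaces we use Galois descent on the generic fiber of the Iitaka fibration. Enriques and bielliptic surfaces take the most work, since their periods do not appear in the cohomology of $S^{[n]}$. We find a symmetric power of the periods on the canonical cover, in the spirit of Taelman's treatment of the Verbitsky component, and recover the integral lattice from topological $K$-theory.

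\subsection{Conventions}
Varieties are smooth, projective, and defined over $\C$ unless the context says otherwise. We fix $n\ge2$ and write $X=S^{[n]}$, $Y=T^{[n]}$. Objects attached to $T$ carry a prime or a subscript $T$. Numerical equivalence is written $\equiv$.

\subsection{Plan of the paper}
Section \ref{prelim} collects facts on Hilbert schemes and derived invariants. Section \ref{calc} contains the calculations on canonical covers, which are used only for Enriques and bielliptic surfaces. Both theorems are proved in Section \ref{proof}.

\section{Preliminaries}\label{prelim}
\subsection{Hilbert schemes of points on surfaces}\label{hilb}
For a line bundle $L$ on $S$, the bundle $L^{\boxtimes n}$ descends to a line bundle $L_{(n)}$ on the symmetric product $S^{(n)}$. Let $L_{[n]}$ be its pullback to $X$. The homomorphism $L\mapsto L_{[n]}$ is injective and is an isomorphism on $\Pic^0$, and
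\[
\omega_X=(\omega_S)_{[n]},\qquad H^0(X,L_{[n]})=\Sym^nH^0(S,L);
\]
see \cite{Fo}, \cite[Section 2]{BOR}. The bundle $L_{[n]}$ is nef exactly when $L$ is, and $L_{[n]}^{2n}$ is a positive multiple of $(L^2)^n$. Also $\Aut^0(X)=\Aut^0(S)$ by \cite{Bo}.

For an irreducible curve $\Gamma\subset S$, the subschemes meeting $\Gamma$ form a prime divisor $\Gamma_{[n]}$, birational to $\Gamma\times S^{[n-1]}$. Since $\Sym^nH^0(S,L)$ is spanned by $n$th powers, if $|L|$ has fixed divisor $Z$ then $|L_{[n]}|$ has fixed divisor $Z_{[n]}$.

\subsection{Derived invariants}\label{inv}
A birational map is a \emph{$K$-equivalence} if the two canonical classes have numerically equivalent pullbacks to a common resolution. By the negativity lemma the two relative canonical divisors then coincide, so the map is an isomorphism in codimension one. In particular $K$-equivalent surfaces are isomorphic.

\begin{lemma}\label{basic}
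Suppose $D^b(X)\simeq D^b(Y)$, and let $\epsilon=\pm1$.
\begin{itemize}
\item[(i)] The surfaces $S,T$ have the same irregularity, and $\omega_S,\omega_T$ have the same order. The classes $\epsilon K_S,\epsilon K_T$ have the same Iitaka dimension, and one is nef if and only if the other is.
\item[(ii)] If $\epsilon K_S$ is big or $K_S^2\ne0$, then $X$ and $Y$ are $K$-equivalent.
\end{itemize}
\end{lemma}
\begin{proof}
The irregularity is a derived invariant \cite{PS}. So are the order of $\omega$, the canonical and anticanonical rings, and nefness of $\epsilon K$ \cite[Chapters 4 and 6]{Hu}. With Subsection \ref{hilb} this gives (i). When $\epsilon K_X$ is big, (ii) is a theorem of Kawamata \cite{Ka}.

Suppose $K_S^2\neq0$. We adapt Kawamata's argument, using \cite[Sections 6.1--6.2]{Hu}. Some component of the support of the kernel dominates $X$. On its normalization $W$, with projections $p,q$, we have $p^*K_X\equiv q^*K_Y$. Put $k=\dim W-2n$ and take $H$ ample on $Y$. Then $p^*K_X^{2n}\cdot q^*H^k\ne0$, because $q$ is finite on the fibers of $p$. This number equals the degree of $q^*(K_Y^{2n}H^k)$, so $k=0$ and $q$ is dominant. A component of dimension $2n$ which dominates a factor is birational to that factor \cite[Corollary 6.12]{Hu}.
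\end{proof}

For any variety $V$, let $\K(V)\subset H^*(V,\Q)$ be the lattice of Mukai vectors $\mathrm{ch}(\kappa)\sqrt{\mathrm{td}_V}$ of classes $\kappa\in K^0_{\mathrm{top}}(V)$. The space
\[
HT^2(V)=H^2(\O_V)\oplus H^1(T_V)\oplus H^0(\wedge^2T_V)
\]
acts on $H^*(V,\C)$ by contraction. An equivalence $\Phi$ induces an isomorphism $\Phi^H$ of rational cohomology. It preserves the Mukai pairing and the columns of the Hodge diamond \cite[Section 5.2]{Hu}, identifies the lattices $\K$ \cite[Section 2]{AT}, and conjugates one action of $HT^2$ to the other. The last fact is due to Calaque--Rossi--Van den Bergh and Macr\`i--Stellari; see \cite[Section 2.2]{Ta}.

\subsection{Abelian varieties and the Rouquier isomorphism}\label{rouq}
The group $R_V=\Aut^0(V)\times\Pic^0(V)$ acts on $D^b(V)$ by pullbacks and twists. Conjugation by an equivalence $\Phi:D^b(V)\to D^b(V')$ gives an isomorphism of algebraic groups $\varphi:R_V\to R_{V'}$ \cite[Th\'eor\`eme 4.18]{Ro}.

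For abelian varieties $A,B$, an isomorphism $M:A\times\hat A\to B\times\hat B$ is \emph{isometric} if $M^{-1}=\widetilde M$, where
\[
M=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad
\widetilde M=\begin{bmatrix}\hat d&-\hat b\\-\hat c&\hat a\end{bmatrix}.
\]
Over an algebraically closed field of characteristic zero, the isomorphisms induced by equivalences are exactly the isometric ones. Two equivalences inducing the same isomorphism differ by a shift and an element of $B\times\hat B$ \cite{Or}, \cite{Po}. Over $\C$, isometric means preserving the quadratic form $\br{v,\theta}$ on $H_1(A\times\hat A)=H_1(A)\oplus H^1(A)$ \cite{GLO}.

The following extends the Clifford action of \cite{GLO}. Suppose $\Aut^0(V)$ is an abelian variety. For $\gamma=(v,\theta)$ in $H_1(R_V,\Z)=H_1(\Aut^0V,\Z)\oplus H^1(V,\Z)$, put
\[
c(\gamma)\alpha=i_v\alpha+\theta\cup\alpha,
\]
where $i_v$ is the derivation obtained by pulling back under the action and contracting with $v$.

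\begin{lemma}\label{cliff}
We have $\Phi^H\circ c(\gamma)=c(\varphi_*\gamma)\circ\Phi^H$. If $V=X$ and $V'=Y$, then $\varphi_*$ preserves the quadratic form $\br{v,\theta}$ on $H_1(\Aut^0S,\Z)\oplus H^1(S,\Z)$, obtained by evaluating $\theta$ on an orbit of $v$.
\end{lemma}
\begin{proof}
Conjugate the universal family of kernels over $R_V$ by $\Phi$. The result is a flat family of simple sheaves, fiberwise isomorphic to the pullback by $\varphi$ of the universal family for $V'$. The two families therefore differ by a line bundle from $R_V$. The cohomological transform of the universal family is a map $H^*(V)\to H^*(R_V)\otimes H^*(V)$ whose $H^1(R_V)$-component is $c$. A line bundle from $R_V$ does not change this component, which proves the first claim. On $X$ we have $c(\gamma)^2=n\br{v,\theta}$, which proves the second.
\end{proof}

\section{Cohomological calculations}\label{calc}
In this section $\omega_S$ has order two. Let $\tilde S$ be the canonical cover, a K3 or abelian surface, with covering involution $\iota$. Let $N\subset H^2(\tilde S,\Z)$ be the anti-invariant lattice. By unimodularity $H^2(\tilde S,\Z)$ projects onto $N^\vee$, so
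\[
N_0:=(1-\iota^*)H^2(\tilde S,\Z)=2N^\vee\subset N.
\]
Let $\W\subset\br{\iota}^n\rtimes\S_n$ be the subgroup involving an even number of $\iota$'s. It has order $2^{n-1}n!$. The map $\tilde S^n/\W\to S^{(n)}$ is an \'etale double cover, and its pullback to $X$ is the canonical cover $\tilde X$. We write $\K_S=\K(\tilde X)$.

For $\alpha\in H^{2n}(\tilde S^n,\C)^{\W}$, descend $n!\,\alpha$ to $\tilde S^n/\W$ and let $\br\alpha$ be its pullback to $\tilde X$. The map $\alpha\mapsto\br\alpha$ multiplies intersection numbers by $n!/2^{n-1}$, so it is injective. Both this map and $\K_S$ are locally constant when $S$ varies in a family.

\subsection{Integral classes on the canonical cover}
Call $\alpha$ \emph{admissible} if it restricts to zero on all the diagonals $\{s_i=s_j\}$ and $\{s_i=\iota s_j\}$ with $i\neq j$, and on all fibers of the projections $\tilde S^n\to\tilde S$. For example, $x^{\otimes n}$ is admissible when $x\in N_\C$ is isotropic.

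\begin{lemma}\label{int}\hfill
\begin{itemize}
\item[(i)] Let $x\in N$ be isotropic. Then $2^{n-1}\br{x^{\otimes n}}\in\K_S$. If $x\in N_0$, then $\br{x^{\otimes n}}\in\K_S$.
\item[(ii)] If $\alpha$ is admissible and $\br\alpha\in\K_S$, then $\int_{\tilde S^n}\alpha\cdot(e^y)^{\otimes n}\in\Z$ for all $y\in H^2(\tilde S,\Z)$. For $\alpha=x^{\otimes n}$ this says that $(x\cdot y)^n\in\Z$ for all $y\in N^\vee$.
\end{itemize}
\end{lemma}
\begin{proof}
For $H=1$ or $\S_n$, choose a resolution $\rho:V\to\tilde S^n/H$, an isomorphism away from the diagonals, on which the natural map $\pi:V\to\tilde X$ is a morphism. For $H=1$ choose it $\br\iota^n$-equivariantly.

We claim that for admissible $\alpha$, the class $\pi^*\br\alpha$ annihilates all Chern classes of positive degree of $T_V$ and $\pi^*T_{\tilde X}$. Away from the diagonals both bundles are descended from $T_{\tilde S^n}$. Now $c_1(\tilde S)=0$ and $c_2(\tilde S)$ is a zero-cycle. By the localization sequence for Chow groups, each Chern class in question is a rational combination of subvarieties lying over the image of a diagonal or of a fiber of a projection. A generically finite cover of such a subvariety maps to that diagonal or fiber, where $\alpha$ vanishes. This proves the claim. Thus Todd classes can be omitted from the Riemann--Roch formulas below.

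For (i), take $H=1$. As the intersection form of $\tilde S$ is even, there is $\xi\in K^0_{\mathrm{top}}(\tilde S)$ with $\mathrm{ch}(\xi)=x$. The Mukai vector of $\kappa=\pi_!\rho^*\xi^{\boxtimes n}$ is
\[
\pi_*\rho^*x^{\otimes n}=2^{n-1}\br{x^{\otimes n}}.
\]
If $x\in N_0$, take $\xi=\zeta-\iota^*\zeta$ and expand $\xi^{\boxtimes n}$ into $2^n$ terms. The pushforward of a term depends only on the parity of the number of $\iota$'s in it. Hence $\kappa$ is divisible by $2^{n-1}$.

For (ii), take $H=\S_n$. If $L$ is a topological line bundle with $c_1(L)=y$, then $L^{\boxtimes n}$ descends to $L_{(n)}$ on $\tilde S^{(n)}$. For $\kappa$ with Mukai vector $\br\alpha$, the integer $\chi(V,\pi^*\kappa\otimes\rho^*L_{(n)})$ equals $\frac1{n!}\int_{\tilde S^n}n!\,\alpha\cdot(e^y)^{\otimes n}$.
\end{proof}

\subsection{The orbit of the volume form}\label{orbit}
Let $\sigma$ be a nonzero holomorphic two-form on $\tilde S$, so that $\br{\sigma^{\otimes n}}$ spans $H^{2n,0}(\tilde X)$. Let $\mathcal C_S\subset H^*(\tilde X,\C)$ be the Zariski closure of $\exp(HT^2(X))\cdot H^{2n,0}(\tilde X)$.

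\begin{lemma}\label{cone}
An equivalence $D^b(X)\simeq D^b(Y)$ induces a rational isometry $\Psi:H^*(\tilde X)\to H^*(\tilde Y)$ which preserves $H^{2n,0}$ and maps $\K_S$ onto $\K_T$ and $\mathcal C_S$ onto $\mathcal C_T$.
\end{lemma}
\begin{proof}
By a theorem of Bridgeland and Maciocia \cite[Section 7.3]{Hu}, the equivalence lifts to an equivalence of canonical covers commuting with the covering involutions. Let $\Psi$ be its action on cohomology. Since $\omega_{\tilde X}$ is trivial, $HT^2(\tilde X)$ acts faithfully. The elements whose action commutes with the involution are those of $HT^2(X)$. Now apply Subsection \ref{inv}.
\end{proof}

Our surfaces have $h^0(\omega_S^{\pm1})=0$ and $h^0(T_S)=q(S)\le1$. The calculation of $HT^2(S^{[n]})$ by Belmans, Fu, and Krug \cite{BFK}, which extends work of Fantechi and Hitchin, gives in this case
\begin{equation}\label{ht}
HT^2(X)=H^1(T_X)\cong H^1(T_S)\oplus\bigl(H^0(T_S)\otimes H^1(\O_S)\bigr).
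\end{equation}
The map $\alpha\mapsto\br\alpha$ is a morphism of variations of Hodge structure over the smooth deformation space of $S$. Consequently, the class on $X$ induced by $\xi\in H^1(T_S)$ acts on the classes $\br\alpha$ through the diagonal action of $\xi$ on $H^*(\tilde S^n)$.

\section{Proof of main theorems}\label{proof}
\subsection{Proof strategy}
By Ploog's theorem we need only prove one implication, so fix an equivalence $\Phi:D^b(X)\to D^b(Y)$. Put $\epsilon=1$ for Theorem \ref{main} and $\epsilon=-1$ for Theorem \ref{anti}. By Lemma \ref{basic}(i) and the classification of surfaces, $S$ and $T$ fall into the same one of the following cases:
\begin{itemize}
\item $\epsilon K$ is not nef (Subsection \ref{nonnef});
\item $\epsilon K$ is nef and big (Subsection \ref{nefbig});
\item $\epsilon K$ is nef of Iitaka dimension one (Subsection \ref{ell});
\item both are K3, both abelian, both Enriques, or both bielliptic (Subsections \ref{k3}--\ref{biell}).
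\end{itemize}

\subsection{Descent along a fixed divisor}\label{nonnef}
If $\epsilon K_S$ is not nef, then either it is big, or $S$ is nonminimal of Kodaira dimension $0$ or $1$ and $K_S^2<0$. So Lemma \ref{basic}(ii) applies, and it suffices to prove the following.

\begin{proposition}\label{descent}
In this case, if $S^{[n]}$ and $T^{[n]}$ are $K$-equivalent, then so are $S^{[n-1]}$ and $T^{[n-1]}$. By induction, $S\cong T$.
\end{proposition}
\begin{proof}
Write the Zariski decompositions as $\epsilon K_S=P+Z$ and $\epsilon K_T=P'+Z'$. Here $Z$ is the limit of $\frac1m\mathrm{Fix}|m\epsilon K_S|$ over sufficiently divisible $m$. A $K$-equivalence identifies the systems $|m\epsilon K_X|$ and $|m\epsilon K_Y|$, so by Subsection \ref{hilb} it carries $Z_{[n]}$ to $Z'_{[n]}$.

Since $Z\ne0$, we have $Z^2<0$. Thus some component $\Gamma$ of $Z$ has $\epsilon K_S\cdot\Gamma=Z\cdot\Gamma<0$. The divisor $\Gamma_{[n]}$ maps birationally to $\Gamma'_{[n]}$ for a component $\Gamma'$ of $Z'$. Replace $\Gamma,\Gamma'$ by their normalizations, and let $D,D'$ be the pullbacks to them of $K_S,K_T$.

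Let $p:W\to X$, $q:W\to Y$ resolve the $K$-equivalence. Choose a smooth model $V$ of $\Gamma_{[n]}$ which maps to $W$ and has birational morphisms
\[
(u,v):V\to\Gamma\times S^{[n-1]},\qquad(u',v'):V\to\Gamma'\times T^{[n-1]}.
\]
Pulling $p^*K_X\equiv q^*K_Y$ back to $V$ gives
\begin{equation}\label{restr}
u^*D+v^*K_{S^{[n-1]}}\equiv u'^*D'+v'^*K_{T^{[n-1]}}.
\end{equation}

We claim that $v$ and $v'$ have the same general fibers. If $\epsilon=1$, then $\Gamma,\Gamma'$ are rational while $S^{[n-1]},T^{[n-1]}$ are not uniruled, and the claim follows. If $\epsilon=-1$, consider
\[
q^*Z'_{[n]}-p^*Z_{[n]}\equiv p^*P_{[n]}-q^*P'_{[n]}.
\]
The divisor on the left is exceptional for both $p$ and $q$. It is $q$-nef and its negative is $p$-nef, so it vanishes by the negativity lemma. As $P\cdot\Gamma=P'\cdot\Gamma'=0$, we get $v^*P_{[n-1]}\equiv v'^*P'_{[n-1]}$. Both $P_{[n-1]}$ and $P'_{[n-1]}$ are big, so each of $v,v'$ contracts the general fiber of the other.

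Thus $S^{[n-1]}$ and $T^{[n-1]}$ have a common resolution $W_1$ such that, after blowing up $V$, both $v$ and $v'$ factor through a morphism $w:V\to W_1$. Let $B$ be the difference of the pullbacks of the two canonical classes to $W_1$. Then \eqref{restr} reads $u'^*D'\equiv u^*D+w^*B$. Classes pulled back from curves have square zero, so
\[
2\,u^*D\cdot w^*B+w^*B^2\equiv0.
\]
Pushing forward by $w$, whose general fiber is $\Gamma$, gives $2(\deg D)B\equiv0$. Since $\deg D\ne0$, we conclude that $B\equiv0$.
\end{proof}

\subsection{The nef and big case}\label{nefbig}
Here we reduce to symmetric products, as in \cite{BOR}. The surface $S$ is the minimal resolution of its canonical or anticanonical model $\bar S$, which has Du Val singularities. The corresponding model of $X$ is $\bar S^{(n)}$. Hence $\bar S^{(n)}\cong\bar T^{(n)}$.

At a cycle $\sum m_ix_i$, the germ of $\bar S^{(n)}$ is the quotient of $\C^{2n}$ by $\prod G_i\wr\S_{m_i}$, where $G_i\subset\SL_2(\C)$ is the local group at $x_i$. This group contains no reflections, so the germ determines it up to conjugacy \cite{Pr}. Its fixed subspace has dimension two exactly when just one of the $x_i$ is a smooth point. The components of the closure of this locus are the images of the injective maps $x\mapsto kx+z$, with $z$ supported on the singular points. Each has normalization $\bar S$. Therefore $\bar S\cong\bar T$ and $S\cong T$.

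\subsection{Elliptic surfaces}\label{ell}
Now there are relatively minimal elliptic fibrations $S\to C$ and $T\to C'$, and $\epsilon K_S,\epsilon K_T$ are pullbacks of ample $\Q$-divisors. The Iitaka fibration of $\epsilon K_X$ is $X\to C^{(n)}$. The isomorphism of section rings induced by $\Phi$ gives a polarized isomorphism $h:C^{(n)}\to C'^{(n)}$. Use it to identify the two function fields with a field $\mathbf K$.

\subsubsection{The generic fibers}
We first restrict $\Phi$ to the generic fibers; compare \cite{To}, \cite{LO}. A section of $\omega_X^{\epsilon m}$ is a natural transformation $\mathrm{id}\to-\otimes\omega_X^{\epsilon m}$, and $\Phi$ carries it to the corresponding section on $Y$. An object is annihilated by a nonzero section for some $m>0$ exactly when its support does not dominate $C^{(n)}$. Taking Verdier quotients by these objects gives a $\mathbf K$-linear equivalence $D^b(X_{\mathbf K})\simeq D^b(Y_{\mathbf K})$. By Orlov's representability theorem it has a kernel defined over $\mathbf K$.

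The generic fibers are torsors under abelian varieties $A,B$. Over $\overline{\mathbf K}$ the equivalence gives an isometric isomorphism $M:A\times\hat A\to B\times\hat B$. It is Galois equivariant, hence defined over $\mathbf K$, as in \cite[Theorem 5.1]{AKW}.

\subsubsection{The map on the base}
The Tate module of $A$ is ramified along the diagonal $\Delta\subset C^{(n)}$, where inertia exchanges two elliptic factors. Any other divisor along which it ramifies has the form $D_c=c+C^{(n-1)}$. So $h(\Delta)$ is either $\Delta'$ or some $D_{c'}$. The polarization is numerically proportional to $D_c$, and $D_c^n=1$, so $h^*D_{c'}\equiv D_c$. Since $\Delta\cdot D_c^{n-1}=2(n-1)\ne1$, we get $h(\Delta)=\Delta'$.

It follows that $h$ comes from an isomorphism of curves. See \cite[Theorem A]{BSV} for a general statement; here is an argument in our situation. The small diagonal is the locus of maximal multiplicity of $\Delta$, so $h$ preserves it. Use this to identify $C=C'$, so that $h$ fixes the small diagonal pointwise. If $C=\P^1$, then $h$ is a projective transformation fixing a rational normal curve pointwise, and $h=\mathrm{id}$. Otherwise, a line bundle numerically equivalent to $D_c$ is $L_{(n)}$ with $\deg L=1$, because $H^2(C^{(n)},\Z)$ is torsion free \cite{Ma}. As $h^0(L)\le1$, each $h(D_c)$ is some $D_{c'}$. Intersecting with the small diagonal gives $c'=c$, and again $h=\mathrm{id}$.

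\subsubsection{The equivariant matrix}
Put $\mathbf k=\C(C)$ and $\mathbf L=\C(C^n)$. The generic fibers of $S,T$ are torsors under elliptic curves $J,J'$, with classes $\xi\in H^1(\mathbf k,J)$ and $\xi'\in H^1(\mathbf k,J')$. Write $R=J\times\hat J$, and let a subscript $i$ denote base change by the $i$th projection $C^n\to C$. Over $\mathbf L$, the map $M$ is an $\S_n$-equivariant matrix of homomorphisms $M_{ij}:R_j\to R'_i$.

Homomorphisms of abelian varieties do not change under regular field extensions, so each $M_{ii}$ is defined over $\mathbf k$. Suppose $M_{ij}\neq0$ for some $i\neq j$. Specializing all coordinates but one shows that $J$ and $J'$ are isogenous over $\mathbf k$ to constant curves. They are then constant, and $M$ is defined over $\C$. In either case, equivariance shows that $M$ has a single diagonal entry $\alpha$ and a single off-diagonal entry $\beta$, with $\beta=0$ unless $J,J'$ are constant.

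On matrices of this shape, $M\mapsto\alpha-\beta$ respects composition and the operation $M\mapsto\widetilde M$. So $M_0=\alpha-\beta:R\to R'$ is isometric. Identify elliptic curves with their duals and view the entries $a,b,c,d$ of $M_0$ in $\Hom(J,J')$. The isometry condition says that $\hat ac,\hat bd,a\hat b,c\hat d$ are self-dual, hence integers, and that $\hat da-\hat bc=1$. Thus the entries are $\Q$-proportional (use the last equation if $b=c=0$ or $a=d=0$). They generate a group $\Z u$, and the last equation forces $\deg u=1$. Identifying $J=J'$ by $u$, we have
\[
M_0=\begin{bmatrix}a&b\\c&d\end{bmatrix}\in\SL_2(\Z).
\]

\subsubsection{Comparing the torsors}
Some equivalence $\Phi_0:D^b(A_{\mathbf L})\to D^b(B_{\mathbf L})$ defined over $\mathbf L$ induces $M$. In the constant case it exists already over $\C$. If $\beta=0$, take a product of equivalences of elliptic curves, recalling that the Poincar\'e transform and the twist by the origin generate $\SL_2(\Z)$.

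Trivialize the torsors over $\overline{\mathbf L}$, with cocycles $z_\tau\in A(\overline{\mathbf L})$ and $z'_\tau\in B(\overline{\mathbf L})$. Up to shift, the equivalence of generic fibers becomes $r\circ\Phi_0$ for some $r\in(B\times\hat B)(\overline{\mathbf L})$. Its conjugate by a Galois element $\tau$ differs from it by the translations $z_\tau$ and $z'_\tau$, so
\[
\tau(r)-r=\pm\bigl((z'_\tau,0)-M(z_\tau,0)\bigr).
\]
Hence $M$ sends the class $\bigl((\xi_i,0)\bigr)_i$ to $\bigl((\xi'_i,0)\bigr)_i$.

Spread out this isomorphism of torsors and restrict it to a general curve $C\times\{(c_2,\dots,c_n)\}$. There $\xi_i$ and $\xi'_i$ vanish for $i\ge2$. The first two components give $\alpha(\xi,0)=(\xi',0)$ and $\beta(\xi,0)=0$. Therefore
\[
\xi'=a\xi,\qquad c\xi=0.
\]
So $a$ is prime to the order of $\xi$, and hence to its index, which has the same prime factors \cite{LT}. Moreover $T$ is the relatively minimal model of $\Pic^a(S_{\mathbf k})$. For $a$ prime to the index, this surface is derived equivalent to $S$ by Bridgeland's theorem \cite{Br}, \cite[Section 4]{BM}.

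\subsection{K3 and abelian surfaces}\label{k3}
For K3 surfaces the statement is Beckmann's \cite[Section 9]{Be}. For abelian surfaces $R_X=S\times\hat S$, and Lemma \ref{cliff} shows that $\varphi:S\times\hat S\to T\times\hat T$ is isometric. Hence $D^b(S)\simeq D^b(T)$.

\subsection{Enriques surfaces}
We use the following facts \cite{Na}, \cite[Chapter VIII]{BHPV}. The lattice $N$ is $U\oplus U(2)\oplus E_8(-2)$, and its polarized Hodge structure determines $S$. The period map is a local isomorphism. Its image is the complement, in the period domain of $N$, of the hyperplanes orthogonal to $(-2)$-vectors. This complement has two connected components.

Let $e,f$ be the standard basis of $U$. Then $N_0=\br{2e,2f}\oplus U(2)\oplus E_8(-2)$ has index four in $N$. It is spanned by isotropic vectors, since $N_0(\frac12)$ is an even lattice containing $U$.

\subsubsection{A rational Hodge isometry}
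Contraction with $\sigma$ identifies $H^1(T_S)$ with $N^{1,1}$. So the points $[\exp(\xi)\sigma]$ are dense in the quadric of isotropic lines in $N_\C$. By \eqref{ht},
\[
\mathcal C_S=\{\br{x^{\otimes n}}:x\in N_\C,\ x^2=0\}.
\]
Thus the map $\Psi$ of Lemma \ref{cone} induces an isomorphism of smooth quadrics defined over $\Q$. Such an isomorphism is linear. We obtain a rational Hodge similitude $g:N_\Q\to N'_\Q$ and a constant $\lambda\in\Q^\times$ with
\[
\Psi\br{x^{\otimes n}}=\lambda\br{(gx)^{\otimes n}}\qquad\text{for all isotropic }x.
\]
The multiplier $\mu$ of $g$ is positive, as the signature is $(2,10)$, and $\lambda^2\mu^n=1$.

Scale $g$ so that the numbers $gx\cdot y$, for isotropic $x\in N_0$ and $y\in N'^\vee$, generate $\Z$. Then $gN_0\subset N'$. By Lemma \ref{int}, all the numbers $\lambda(gx\cdot y)^n$ are integers, so $\lambda\in\Z$. Hence $1/\mu$ is an integer. But so is $[N':gN_0]=4\mu^6$. We conclude that $\mu=1$ and $\lambda=\pm1$.

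\subsubsection{Integrality}
Let $M_S$ be the group generated by the isotropic $x\in N_\Q$ with $\br{x^{\otimes n}}\in\K_S$. Then $gM_S=M_T$, and Lemma \ref{int} gives $N_0\subset M_S\subset N$.

We claim that $M_S$ is stable under the reflection exchanging $e$ and $f$. For marked surfaces, the subgroup $M_S\subset N$ is constant in local deformations. A very general period has only the Hodge isometries $\pm1$, so it determines the marked surface up to sign, and therefore determines $M_S$. It follows that $M_S$ depends only on the connected component containing the period. A reflection in a negative vector preserves both components, which proves the claim.

No isotropic vector is congruent to $e+f$ modulo $N_0$, since such vectors have square $2$ modulo $4$. Hence $M_S$ is $N_0$ or $N$. The same holds for $M_T$, and comparing discriminants shows that the same alternative occurs. As $N=2N_0^\vee$, in both cases $gN=N'$. Therefore $S\cong T$.

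\subsection{Bielliptic surfaces}\label{biell}
Write $S=(E\times F)/G$, where $G\subset E$ acts on $E$ by translations and on $F$ faithfully \cite[Section V.5]{BHPV}. Let $\chi$ be the character of $G$ on $H^0(T_F)$, let $m$ be its order, and let $G_0=\ker\chi$ have order $k$. Then $G\cong\Z/m\times\Z/k$, and $(m,k)$ is one of
\[
(2,1),\ (3,1),\ (4,1),\ (6,1),\ (2,2),\ (3,3),\ (4,2).
\]
The group $G_0$ acts on $F$ by translations.

The surface is determined by $(E,G,\chi)$ and $(F,G_0)$. Indeed, given isomorphisms of these data, choose $g\in G$ with $\chi(g)$ of order $m$. Take fixed points of $g$ and of its image as the origins of $F$ and $F'$. Since $k\le3$, the isomorphism $F\to F'$ or its negative is then equivariant. For $m\ge3$ the pair $(F,G_0)$ is determined by $(m,k)$. So we must recover $(E,G,\chi)$, and also $(F,G_0)$ when $m=2$.

\subsubsection{Recovering $(E,G,\chi)$}
Here $\Aut^0(S)=E$ and $\Pic^0(S)=\Pic^0(E/G)$. Put $H=H^1(E,\Q)$. In each of the seven cases there is a basis $w_1,w_2$ of $H^1(E,\Z)$ such that $H^1(E/G,\Z)=\br{mw_1,kw_2}$ and $\omega_S\in\Pic^0(S)$ is the class of $w_1$. This class records $\chi$. Using $k$ times the principal polarization of $E$, we can write
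\[
\Lambda:=H_1(R_X,\Z)=\br{kw_1,kw_2}\oplus\br{mw_1,kw_2}\subset H\oplus H.
\]
The quadratic form of Lemma \ref{cliff} is then a multiple of $\det(x,y)$.

The subtorus $\varphi^{-1}(\Pic^0T)$ is complex and isotropic. Its rational homology is therefore $\{(bx,dx):x\in H\}$ for some coprime integers $b,d$. It contains $\omega_S$, because $\Phi$ commutes with Serre functors. So there is $x=uw_1+u'w_2\in H$ with
\[
bu\in k\Z,\qquad du\in1+m\Z,\qquad bu',du'\in k\Z.
\]
Then $u\in\Z$, $u'\in k\Z$, and $d,u$ are units modulo $m$. In particular $u\equiv\pm1\pmod m$, so $(0,x)$ represents $\omega_S^{\pm1}$.

Choose integers $a,c$ with $ad-bc=1$ and $m\mid c$. The map $\gamma(x,y)=(ax+by,cx+dy)$ is a complex linear isometry of $\Lambda$. For a suitable sign, $\pm\varphi\gamma$ maps $\Pic^0S$ to $\Pic^0T$ and $\omega_S$ to $\omega_T$. It identifies the intersections of $0\oplus H$ with $\Lambda$ and with $\Lambda^\vee$, namely $H^1(E/G,\Z)$ and $H^1(E,\Z)$, with their counterparts for $T$. Hence $(E,G,\chi)\cong(E',G',\chi')$.

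\subsubsection{The cone when $m=2$}
Put $H_F=H^1(F,\Q)$. For $e_+,e_-\in H_\C$ and $f\in H_{F,\C}$, define a class on $\tilde S^n$ by
\[
[e_+,e_-,f]=\pm\frac1n\Bigl(\sum_{i}e_+^{(i)}\Bigr)\prod_{j\ge2}\bigl(e_-^{(j)}-e_-^{(1)}\bigr)\prod_if^{(i)}.
\]
Superscripts indicate factors, and the sign is chosen so that $[e,e,f]=(ef)^{\otimes n}$. These classes are $\W$-invariant, and the last product makes them admissible.

Let two copies of $\SL(H)$ act separately on the diagonal and the sum-zero parts of $H^{\oplus n}$. Our classes then span the irreducible representation
\[
\mathbb V=H\otimes\Sym^{n-1}H\otimes\Sym^nH_F
\]
of $\SL(H)^2\times\SL(H_F)$. By invariance, and by evaluating when $e_+=e_-$ and $e'_+=e'_-$, the intersection form is
\begin{equation}\label{pair}
[e_+,e_-,f]\cdot[e'_+,e'_-,f']=\pm k^{-n}\det(e_+,e'_+)\det(e_-,e'_-)^{n-1}\det(f,f')^n.
\end{equation}
Here determinants are taken in integral bases for $E$ and $F$.

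A deformation of $F$ acts on $f$, and a deformation of $E$ acts on both $e_+$ and $e_-$. The product of a class in $H^1(\O_X)$ with a vector field acts on $e_+$ alone. By \eqref{ht} these three classes span $HT^2(X)$. So $\mathcal C_S$ is the cone over $\P^1\times\P^1\times\P^1$, embedded with degrees $(1,n-1,n)$.

For $v\in H_1(E,\Z)$ and $\theta\in H^1(E/G,\Z)$, the operators of Subsection \ref{rouq} satisfy
\begin{equation}\label{first}
c(\theta)c(v)[e_+,e_-,f]=\pm n\br{v,e_+}\,[\theta,e_-,f],
\end{equation}
while $c(v)c(v')$ and $c(\theta)c(\theta')$ vanish on $\mathbb V$. The map $\Psi$ intertwines these operators by way of $\varphi_*$. Indeed, $q(\tilde X)=1$, so $R_{\tilde X}$ is isogenous to $R_X$. Lemma \ref{cliff} applies to $\tilde X$, and restricting to $H^*(X)$ shows that the resulting map on rational homology is $\varphi_*$.

Thus $\Psi$ respects the first copy of $\P^1$, and it respects the other two because their degrees differ. On $\mathbb V$ we obtain
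\[
\Psi=h\otimes\Sym^ng,\qquad h=g_+\otimes\Sym^{n-1}g_-,
\]
with $g_+,g_-,g$ isomorphisms of rational Hodge structures. Rescale so that $g:H^1(F,\Z)\to H^1(F',\Z)$ is given by a primitive integer matrix. For $f\ne0$ in $H_F$ define a lattice
\[
\L_f=\{u\in H\otimes\Sym^{n-1}H:\br{u\otimes f^n}\in\K_S\}.
\]
Then $h\L_f=\L'_{gf}$ and $\L_{tf}=t^{-n}\L_f$. Varying the complex structure of $F$ shows that $\L_f$ is unchanged when $f$ is moved by the stabilizer of $G_0$ in $\SL_2(\Z)$. For primitive $f$, let $\delta(f)$ be the divisibility of $gf$. Its values are exactly the positive divisors of $\det g$.

If $k=1$, then $\L_f$ is the same for all primitive $f$, and likewise for $T$. So $\delta$ is constant, $g$ is unimodular, and $F\cong F'$.

\subsubsection{The case $m=k=2$}
Choose oriented real coordinates $s_1,s_2$ on $E$ and $t_1,t_2$ on $F$, all modulo $\Z$, such that $G_0$ adds $\frac12$ to $s_1$ and $t_1$, and
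\[
\iota(s_1,s_2,t_1,t_2)=(s_1,s_2+\tfrac12,-t_1,-t_2).
\]
Do the same for $T$. The two surfaces lie in one connected family of complex structures, so $\L'_f=\L_f$ in these coordinates. With $e_i=ds_i$ and $f_i=dt_i$, we have $H^1(\tilde S,\Z)=\br{e_1+f_1,2f_1,e_2,f_2}$. Hence
\[
N=\br{2e_1f_1,\,2e_1f_2,\,2e_2f_1,\,e_2f_2},\qquad N^\vee=\br{2e_1f_1,\,e_1f_2,\,e_2f_1,\,e_2f_2}.
\]
In Lemma \ref{int}(ii) only the anti-invariant part of $y$ contributes when $\alpha\in\mathbb V$, as one sees by counting degrees along each copy of $F$. With \eqref{pair} this gives the following test. If $t\br{[e_+,e_-,f]}\in\K_S$ and $e'f'\in N^\vee$, then
\begin{equation}\label{test}
2^{-n}\,t\,\det(e_+,e')\det(e_-,e')^{n-1}\det(f,f')^n\in\Z.
\end{equation}

Say that a primitive $f$ has type $2$ if $f\equiv f_2\pmod2$, and type $1$ otherwise. The types are the two orbits of the stabilizer of $G_0$, so $\L_f$ depends only on the type. Write $\L_1,\L_2$ for the two lattices.

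\begin{lemma}\label{fricke}
Either $(F,G_0)\cong(F',G'_0)$, or $\det g=\pm2$ and $gf_1\equiv f_2\pmod2$.
\end{lemma}
\begin{proof}
If $f$ has type $i$ and $gf/\delta(f)$ has type $j$, then $h\L_i=\delta(f)^{-n}\L_j$. We claim that either $i=j$ for all $f$, or $i\ne j$ for all $f$. This is clear if $\L_1,\L_2$ are not proportional.

Suppose $\L_1=\lambda\L_2$ with $\lambda>0$, and write $e^n$ for $e\otimes e^{n-1}$. By Lemma \ref{int}(i) and \eqref{test}, $(2e_2)^n$ is primitive in $\L_1$ and $(2e_1)^n$ is primitive in $\L_2$. Also $\frac12(2e_2)^n\in\L_2$ and $2^{n-1}(2e_1)^n\in\L_1$. So $\lambda$ is an even divisor of $2^{n-1}$, and is not an $n$th power. Since $\delta(f)^{-n}\lambda^{i-j}$ is constant, two values of $i-j$ cannot differ by one. This proves the claim.

It follows that $\delta(f)$ depends only on the type of $f$. Hence $|\det g|$ is $1$ or a prime. The prime must be $2$, since the type depends only on $f$ modulo $2$. If $g$ is unimodular, it cannot exchange the types, which consist of two classes and one class modulo $2$. So it fixes the class of $f_2$, the annihilator of $G_0$, and $(F,G_0)\cong(F',G'_0)$.

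If $|\det g|=2$, then the kernel of $g$ modulo $2$ is a whole type, so it is spanned by $f_2$. The same argument applies to $2g^{-1}$, whose kernel modulo $2$ is the image of $g$. Thus $gf_1\equiv f_2$.
\end{proof}

To exclude the second alternative we need classes that Lemma \ref{int} does not supply. They come from Klein bottles in $S$.

\begin{lemma}\label{klein}
If $n$ is even and $e\in\{e_1,\,e_1+e_2,\,e_2\}$, then $2^{n/2-1}\br{(2ef_1)^{\otimes n}}\in\K_S$.
\end{lemma}
\begin{proof}
For $e=e_2$ this follows from Lemma \ref{int}(i). Otherwise let $s=s_1$ or $s_1+s_2$, so that $ds=e$. The fibers of
\[
(s+t_1,\,s-t_1):\tilde S\to\R^2/\Z^2
\]
have class $\pm2ef_1$. The involution $\iota$ covers a reflection of the target with a circle of fixed points. Take the fibers $\Sigma_1,\dots,\Sigma_n$ over $n$ distinct fixed points. They are $\iota$-invariant and have disjoint images in $S$. Their equivariant normal bundles are sums of a trivial line and a sign line.

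We obtain an immersion
\[
(\Sigma_1\times\dots\times\Sigma_n)/\br{\iota_1\iota_2,\iota_3\iota_4,\dots,\iota_{n-1}\iota_n}\longrightarrow\tilde X
\]
into the locus of reduced subschemes. The real lines in its normal bundle occur in isomorphic pairs, so this bundle has a flat complex structure. The pullback of $T_{\tilde X}$ is also flat. Hence the $K$-theoretic pushforward of $1$ is defined, and its Mukai vector is the class of the immersed manifold. That class is $\pm2^{-n/2}\,2^{n-1}\br{(2ef_1)^{\otimes n}}$.
\end{proof}

Suppose now that the second alternative of Lemma \ref{fricke} holds. Let $\nu$ be the $2$-adic valuation. Since $\Psi$ preserves \eqref{pair},
\begin{equation}\label{dets}
\nu(\det g_+)+(n-1)\,\nu(\det g_-)+n=0.
\end{equation}
Here $H^1(E/G,\Z)=2H^1(E,\Z)$. By \eqref{first}, the products $c(\gamma)c(\gamma')$ with $\gamma,\gamma'\in\Lambda$ span $2n\End H^1(E,\Z)$, acting on the first factor of $\mathbb V$. So $g_+$ conjugates $\End H^1(E,\Z)$ onto $\End H^1(E',\Z)$, and is a rational multiple of a unimodular matrix. Thus $\nu(\det g_+)$ is even. By \eqref{dets}, so are $n$ and $\nu(\det g_-)$.

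Consider the bilinear forms $b_\pm(e,e')=\det(g_\pm e,e')$ on $\br{e_1,e_2}\times\br{2e_1,e_2}$. Let $\mu_\pm$ be the least valuation of a value of $b_\pm$. The determinant of $b_\pm$ is $2\det g_\pm$, so $2\mu_\pm\le\nu(\det g_\pm)+1$. By parity, $2\mu_\pm\le\nu(\det g_\pm)$. Now \eqref{dets} gives
\[
\mu_++(n-1)\mu_-\le-n/2.
\]
Both minima are attained at a single pair $(e,e')$ with $e\in\{e_1,e_1+e_2,e_2\}$. To see this, reduce the forms $2^{-\mu_\pm}b_\pm$ modulo $2$. Of the three nonzero classes, some $e$ lies outside both left kernels. Then some $e'$ lies outside the kernels of both resulting linear forms.

Apply $\Psi$ to the class of Lemma \ref{klein}, and use \eqref{test} on $T$ with $e'f_1\in N'^\vee$. We find that
\[
2^{n/2-1}\,b_+(e,e')\,b_-(e,e')^{n-1}\det(gf_1,f_1)^n\in\Z.
\]
Since $\det(gf_1,f_1)$ is odd, this number has valuation at most $-1$, a contradiction.

We conclude that $(F,G_0)\cong(F',G'_0)$, so $S\cong T$. This completes the proof of Theorems \ref{main} and \ref{anti}. \qed

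\section{Open directions}\label{open}
Question \ref{q} remains open for the birationally ruled surfaces outside Theorem \ref{anti}, such as the blowup of $\P^2$ in ten general points. When $K_S^2\ne0$, Lemma \ref{basic} shows that it would follow from an affirmative answer to the next question.

\begin{question}
If $K_S^2\neq0$ and $S^{[n]}$ is $K$-equivalent to $T^{[n]}$, is $S$ isomorphic to $T$?
\end{question}

The last step of Proposition \ref{descent} works on any surface. It needs a curve $\Gamma$ with $K_S\cdot\Gamma\ne0$ such that $\Gamma_{[n]}$ is carried to some $\Gamma'_{[n]}$, compatibly with the projections to the Hilbert schemes of $n-1$ points. We found $\Gamma$ in the fixed part of a pluricanonical or plurianticanonical system, and we have no substitute when all of these systems are empty.

\begin{thebibliography}{BHPV}
\bibitem[AT]{AT} N. Addington, R. Thomas, {\it Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014)
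\bibitem[AKW]{AKW} B. Antieau, D. Krashen, M. Ward, {\it Derived categories of torsors for abelian schemes}, Adv. Math. 306 (2017)
\bibitem[BSV]{BSV} A. Bansal, S. Sarkar, S. Vats, {\it Torelli theorems for Quot schemes of vector bundles on curves}, \texttt{arXiv:2609.14283}
\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, Springer (2004)
\bibitem[Be]{Be} T. Beckmann, {\it Derived categories of hyper-K\"ahler manifolds: extended Mukai vector and integral structure}, Compos. Math. 159 (2023), \texttt{arXiv:2103.13382}
\bibitem[BFK]{BFK} P. Belmans, L. Fu, A. Krug, {\it Hochschild cohomology of Hilbert schemes of points on surfaces}, \texttt{arXiv:2309.06244}
\bibitem[BOR]{BOR} P. Belmans, G. Oberdieck, J. Rennemo, {\it Automorphisms of Hilbert schemes of points on surfaces}, Trans. Amer. Math. Soc. 373 (2020)
\bibitem[Bo]{Bo} S. Boissi\`ere, {\it Automorphismes naturels de l'espace de Douady de points sur une surface}, Canad. J. Math. 64 (2012)
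\bibitem[Br]{Br} T. Bridgeland, {\it Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998)
\bibitem[BM]{BM} T. Bridgeland, A. Maciocia, {\it Complex surfaces with equivalent derived categories}, Math. Z. 236 (2001)
\bibitem[Fo]{Fo} J. Fogarty, {\it Algebraic families on an algebraic surface, II}, Amer. J. Math. 95 (1973)
\bibitem[GLO]{GLO} V. Golyshev, V. Lunts, D. Orlov, {\it Mirror symmetry for abelian varieties}, J. Algebraic Geom. 10 (2001)
\bibitem[Hu]{Hu} D. Huybrechts, {\it Fourier--Mukai transforms in algebraic geometry}, Oxford University Press (2006)
\bibitem[Ka]{Ka} Y. Kawamata, {\it $D$-equivalence and $K$-equivalence}, J. Differential Geom. 61 (2002)
\bibitem[LT]{LT} S. Lang, J. Tate, {\it Principal homogeneous spaces over abelian varieties}, Amer. J. Math. 80 (1958)
\bibitem[LO]{LO} M. Lieblich, M. Olsson, {\it Derived equivalences over base schemes and support of complexes}, \texttt{arXiv:2208.14378}
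\bibitem[Ma]{Ma} I. G. Macdonald, {\it Symmetric products of an algebraic curve}, Topology 1 (1962)
\bibitem[MMY]{MMY} C. Meachan, G. Mongardi, K. Yoshioka, {\it Derived equivalent Hilbert schemes of points on K3 surfaces which are not birational}, \texttt{arXiv:1802.00281}
\bibitem[Na]{Na} Y. Namikawa, {\it Periods of Enriques surfaces}, Math. Ann. 270 (1985)
\bibitem[Ok]{Ok} S. Okawa, {\it An example of birationally inequivalent projective symplectic varieties which are D-equivalent and L-equivalent}, \texttt{arXiv:1801.09385}
\bibitem[Or]{Or} D. Orlov, {\it Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002)
\bibitem[Pl]{Pl} D. Ploog, {\it Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007)
\bibitem[Po]{Po} A. Polishchuk, {\it Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math. Res. Lett. 3 (1996)
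\bibitem[PS]{PS} M. Popa, C. Schnell, {\it Derived invariance of the number of holomorphic 1-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011)
\bibitem[Pr]{Pr} D. Prill, {\it Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. 34 (1967)
\bibitem[Ro]{Ro} R. Rouquier, {\it Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011)
\bibitem[Sa]{Sa} S. Sarkar, {\it Preservation of big diagonal for automorphisms of Hilbert schemes}, \texttt{arXiv:2611.25277}
\bibitem[Ta]{Ta} L. Taelman, {\it Derived equivalences of hyperk\"ahler varieties}, Geom. Topol. 27 (2023), \texttt{arXiv:1906.08081}
\bibitem[To]{To} Y. Toda, {\it Fourier--Mukai transforms and canonical divisors}, Compos. Math. 142 (2006)
\end{thebibliography}
\end{document}
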